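\documentclass{article}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Analytic observations on irregular primes and on the prime factors of partition numbers\footnote{We prove that there are at least $(1+o(1))\log x\,\log\log\log x/(\log\log x)^2$ irregular primes up to $x$ (\S 9). This establishes and exceeds a bound that Luca, Pizarro-Madariaga and Pomerance obtained only conditionally; their unconditional bound has order $\log\log x/\log\log\log x$. We also prove that $p(1)p(2)\cdots p(N)$ has $\gg\sqrt N/\log N$ distinct prime factors (\S 18), where Schinzel and Wirsing had $\gg\log N$. Erd\H{o}s's question whether it has more than $N$ remains open.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

1. Take finitely many positive rational numbers $r_n$, indexed by positive integers $n$, and let $s$ be the rank of the multiplicative group they generate. Write $v_\ell(r)$ for the exponent of the prime $\ell$ in $r$, and say that $\ell$ \emph{occurs} in $r$ if $v_\ell(r)\neq0$. At least $s$ different primes occur in the $r_n$. Our aim is to bound $s$ from below without finding any of these primes.

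We record each product of the $r_n$ by a polynomial. For $F(z)=\sum f_nz^n$ with integer coefficients, put
\[
r^F=\prod_n r_n^{f_n},\qquad |F|=\sum_n|f_n|.
\]
Thus $r^{F+G}=r^Fr^G$ and $|FG|\le|F|\,|G|$. The notation $|F|$ will also be used for polynomials with real coefficients.

\medskip
2. If the rank is small, there are few products. Suppose that $\sum_\ell|v_\ell(r_n)|\le V$ for every $n$. The vectors $(v_\ell(r_n))_\ell$ span a space of dimension $s$, so there are $s$ primes whose exponents determine every element of the group. When $|F|\le T$, these $s$ exponents of $r^F$ have absolute values with sum at most $TV$. For any $K>0$ we have $\sum_{j\in\mathbb Z}e^{-|j|/K}\le1+2K$. Hence the number of different values of $r^F$ with $|F|\le T$ is at most
\[
e^{TV/K}\Big(\sum_{j\in\mathbb Z}e^{-|j|/K}\Big)^s\le e^{TV/K}(1+2K)^s.
\]

\medskip
3. On the other hand, there are many products as soon as their logarithms take many orders of magnitude. Let $b\ge2$ be an integer. Suppose that $F_1,\dots,F_J$ satisfy $|F_i|\le A$, and that the numbers $\theta_i=\log r^{F_i}$ are positive with
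\[
\theta_i\ge b\,\theta_{i+1}\qquad(1\le i<J).
\]
Then $\theta_i>(b-1)(\theta_{i+1}+\dots+\theta_J)$, so the $b^J$ sums $\sum d_i\theta_i$ with integers $0\le d_i<b$ are all different. They belong to polynomials $\sum d_iF_i$ of size at most $bJA$. Comparison with \S 2 gives, for every $K>0$,
\begin{equation}\label{count}
J\log b\le\frac{bJAV}{K}+s\log(1+2K).
\end{equation}

\medskip
4. To find the $F_i$ we take logarithms of products, a step that also appears in Euler's paper on combinations.\footnote{L. Euler, \emph{Observationes analyticae variae de combinationibus} (E158), Comment. acad. sci. Petrop. \textbf{13} (1751), 64--93, \S\S 6--10; English translation by J. Bell.} A product $(1-a_1z)(1-a_2z)\cdots$ has two expansions. Multiplied out, it gives the sums of products of unequal letters $a_m$. Its logarithm gives the sums of their powers.

Suppose that $r_n$ comes from an infinite product, so that $\log r_n$ is essentially a power sum $\sum_m c_ma_m^n$. Then $\log r^F$ is essentially $\sum_m c_mF(a_m)$. We make this small, and of known size, by choosing $F$ to vanish or nearly vanish at the largest letters, while keeping $|F|$ small.

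Playing small linear forms against a rank is an old principle. It underlies Nesterenko's criterion for linear independence\footnote{Yu. V. Nesterenko, \emph{On the linear independence of numbers}, Moscow Univ. Math. Bull. \textbf{40} (1985), 69--74.} and the work of Schinzel and Wirsing cited in \S 10. The gain here comes from the choice of the polynomials.

\medskip
5. Our first application concerns the Bernoulli numbers $B_{2n}$ and the Euler numbers $E_{2n}$. By Kummer's criterion, an odd prime $\ell$ divides the class number of the $\ell$th cyclotomic field exactly when it divides the numerator of one of $B_2,B_4,\dots,B_{\ell-3}$. Such a prime is called \emph{irregular}. It is \emph{$E$-irregular} if it divides one of $E_2,E_4,\dots,E_{\ell-3}$. Let $I(x)$ count the primes up to $x$ of either one of these two kinds.

Jensen proved that there are infinitely many irregular primes, and Carlitz did the same for $E$-irregular primes. Siegel conjectured that the irregular primes have density $1-e^{-1/2}$.\footnote{K. L. Jensen, Nyt Tidsskr. Mat. B \textbf{26} (1915), 73--83; L. Carlitz, Proc. Amer. Math. Soc. \textbf{5} (1954), 329--331; C. L. Siegel, \emph{Zu zwei Bemerkungen Kummers}, Nachr. Akad. Wiss. G\"ottingen (1964), 51--57.} The best lower bound known to me is that of Luca, Pizarro-Madariaga and Pomerance,\footnote{F. Luca, A. Pizarro-Madariaga and C. Pomerance, \emph{On the counting function of irregular primes}, Indag. Math. \textbf{26} (2015), 147--161. The plan of counting the primes that divide the first several Bernoulli or Euler numbers, using their expression by $L$-values, is already there.} who proved for both kinds that
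\[
I(x)\ge(1+o(1))\frac{\log\log x}{\log\log\log x}.
\]
Assuming conjectures in Diophantine approximation, they raised this to $I(x)\gg\log x/(\log\log x)^2$. This leaves the following problem.

\smallskip
\emph{To prove, without any hypothesis, that there are $\gg\log x/(\log\log x)^2$ irregular primes, and as many $E$-irregular primes, up to $x$.}

\medskip
6. Let $\chi$ be the nontrivial character modulo $4$. According to the kind of prime being counted, take for $1\le n\le N$
\[
r_n=\frac{\zeta(2n)}{\pi^{2n}}=\frac{2^{2n-1}|B_{2n}|}{(2n)!}
\qquad\text{or}\qquad
r_n=\frac{L(2n+1,\chi)}{\pi^{2n+1}}=\frac{|E_{2n}|}{2^{2n+2}(2n)!}.
\]
The $E_{2n}$ are integers. By the theorem of von Staudt and Clausen, the denominator of $B_{2n}$ divides the product of the primes up to $2n+1$, which is at most $4^{2n+1}$. Also $0<r_n<1$. Two facts follow.

I. The numerator and denominator of each $r_n$ are at most $\exp(2N\log N+O(N))$. In particular we may take $V=O(N\log N)$.

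II. A prime $\ell>2N+1$ that occurs in $r_n$ divides the numerator of $B_{2n}$, or of $E_{2n}$, and satisfies $2n\le\ell-3$. It is therefore irregular of the corresponding kind.

Taking the logarithm of the Euler product over the primes, we find
\begin{equation}\label{logr}
\log r_n=-(2n+\delta)\log\pi+\sum_{m\ge2}c_m\,m^{-2n}.
\end{equation}
In the first case $\delta=0$ and $c_m=1/k$ for $m=\ell^k$. In the second, $\delta=1$ and $c_m=\chi(m)/(km)$ for $m=\ell^k$. All other $c_m$ vanish. We need only that $|c_m|\le1$ always, and that $|c_q|\ge1/q$ for every odd prime $q$.

\medskip
7. The letters of \S 4 are thus $1/4,1/9,1/16,\dots$. Fix an odd prime $q$ and form
\[
S(z)=(1-z)^2(1-4z)(1-9z)\cdots\big(1-(q-1)^2z\big).
\]
This has degree $q$, and $|S|\le q^{2q}$. The double zero at $1$ removes the term in $\log\pi$ from \eqref{logr}, and the other zeros remove the terms with $m<q$, as in Richardson extrapolation. So for $1\le n\le N-q$,
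\[
\log r^{z^nS}=\sum_{m\ge q}c_m\,m^{-2n}S(m^{-2}).
\]
For example, $q=3$ gives $S=1-6z+9z^2-4z^3$. The number
\[
\frac{\zeta(2n)\,\zeta(2n+4)^9}{\zeta(2n+2)^6\,\zeta(2n+6)^4}
\]
is rational, and its logarithm is asymptotic to $\frac{320}{729}\,9^{-n}$.

In general $0<S(m^{-2})<1$ for $m\ge q$, and
\[
S(q^{-2})\ge\frac12\prod_{m=1}^{q-1}\Big(1-\frac mq\Big)=\frac{q!}{2q^q}\ge\frac12e^{-q}.
\]
The first term of the series is therefore $\gamma q^{-2n}$, where $\gamma=c_qS(q^{-2})$ is independent of $n$ and $|\gamma|\ge e^{-q}/(2q)$. If $n\ge q^3$, the remaining terms have total absolute value at most
\[
\sum_{m>q}m^{-2n}\le2(q+1)^{-2n}\le2q^{-2n}e^{-n/q}\le2q^{-2n}e^{-q^2}\le\tfrac13|\gamma|q^{-2n}.
\]
Put $F_n=\pm z^nS$, with the sign of $\gamma$, and $\theta_n=\log r^{F_n}$. We have shown that
\begin{equation}\label{theta}
\tfrac23|\gamma|q^{-2n}\le\theta_n\le\tfrac43|\gamma|q^{-2n}\qquad(q^3\le n\le N-q).
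\end{equation}

\medskip
8. Now let $N$ be large. By Bertrand's postulate we can choose $q$ with
\[
\frac{\log N}{2(\log\log N)^2}<q\le\frac{\log N}{(\log\log N)^2}.
\]
Then $q^{2q}=N^{o(1)}$ and $\log q=(1+o(1))\log\log N$. By \eqref{theta} we have $\theta_n\ge\frac12q^2\theta_{n+1}$, so \S 3 applies with
\[
b=\frac{q^2-1}{2},\qquad J=N-q-q^3+1,\qquad A=q^{2q}.
\]
Take $K=bJAV/N$, which is at most $N^{1+o(1)}$. Inequality \eqref{count} becomes
\[
(2+o(1))N\log\log N\le N+(1+o(1))\,s\log N,
\]
and hence
\begin{equation}\label{rankB}
s\ge(2+o(1))\frac{N\log\log N}{\log N}.
\end{equation}

\medskip
9. There are only $O(N/\log N)$ primes up to $2N+1$. The factor $\log\log N$ in \eqref{rankB} allows us to discard them all, and by II the other primes occurring in $r_1,\dots,r_N$ are irregular. Given a large $x$, choose
\[
N=\Big\lfloor\frac{\log x}{2\log\log x}\Big\rfloor.
\]
Then $\log N=\log\log x-\log\log\log x+O(1)$, so by I all these primes are at most $x$. Substituting this $N$ in \eqref{rankB} solves the problem of \S 5, with a factor to spare.

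\smallskip
\emph{As $x\to\infty$, the number of irregular primes up to $x$ and the number of $E$-irregular primes up to $x$ are each at least}
\[
(1+o(1))\,\frac{\log x\,\log\log\log x}{(\log\log x)^2}.
\]

\medskip
10. Our second application concerns the numbers $p(n)$ defined by
\[
\sum_{n\ge0}p(n)z^n=\frac1{(1-z)(1-z^2)(1-z^3)\cdots},
\]
the series with which Euler's paper ends. Erd\H{o}s raised the following problem.\footnote{See P. Erd\H{o}s and A. Ivi\'c, \emph{The distribution of values of a certain class of arithmetic functions at consecutive integers}, Colloq. Math. Soc. J\'anos Bolyai \textbf{51}, 45--91, and Problem 1106 in T. F. Bloom's collection \emph{Erd\H{o}s Problems}.}

\smallskip
\emph{To determine how fast the number of distinct prime factors of $p(1)p(2)\cdots p(N)$ grows, and in particular whether it eventually exceeds $N$.}
\smallskip

Schinzel deduced from a theorem of Tijdeman that this number tends to infinity. Schinzel and Wirsing\footnote{A. Schinzel and E. Wirsing, \emph{Multiplicative properties of the partition function}, Proc. Indian Acad. Sci. Math. Sci. \textbf{97} (1987), 297--303.} proved that $p(1),\dots,p(N)$ generate a group of rank $\gg\log N$, which is the best bound known to me. Much more is known about the values of $p(n)$ modulo a fixed integer,\footnote{K. Ono, Ann. of Math. \textbf{151} (2000), 293--307; \emph{Newman's conjecture for the partition function modulo positive integers relatively prime to 6}, arXiv:2612.33236.} but that is a different question.

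Schinzel and Wirsing work with finite differences of $\log p(n)$. In our notation these are the polynomials $z^n(1-z)^k$, whose size $2^k$ is what limits the result to a logarithm. We shall use polynomials whose size is only a power of $N$. They will not answer the question whether the count exceeds $N$, but they will give $\sqrt N/\log N$.

\medskip
11. The argument applies to any sequence of positive integers $r_n$ satisfying
\begin{equation}\label{hyp}
r_n=\kappa\,\Phi(n+\beta)\big(1+O(e^{-c\sqrt n})\big),\qquad
\Phi(y)=\prod_{k\ge1}\Big(1+\frac y{y_k}\Big),
\end{equation}
where $\kappa,c>0$ and $\beta$ are real constants and $c_1k^2\le y_k\le c_2k^2$ with $c_1,c_2>0$. From now on all constants may depend on the sequence. Note that $\log r_n\ll\sqrt n$ and $r_n\to\infty$.

For $\nu\ge0$ the Bessel function $I_\nu$ satisfies
\[
\Gamma(\nu+1)(2/\mu)^\nu I_\nu(\mu)=\prod_{k\ge1}\Big(1+\frac{\mu^2}{j_{\nu,k}^2}\Big),
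\]
where $0<j_{\nu,1}<j_{\nu,2}<\cdots$ and $j_{\nu,k}\sim\pi k$.\footnote{G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, Chapter XV.} The classical exact formulae\footnote{H. Rademacher, Proc. London Math. Soc. \textbf{43} (1937), 241--254; L. K. Hua, Trans. Amer. Math. Soc. \textbf{51} (1942), 194--201; H. Rademacher, Amer. J. Math. \textbf{60} (1938), 501--512.} show that each of the following sequences is a positive constant times $\mu^{-\nu}I_\nu(\mu)(1+O(e^{-\mu/3}))$:
\[
\begin{array}{lll}
p(n),&\nu=\frac32,&\mu^2=\frac{2\pi^2}3\big(n-\frac1{24}\big);\\[3pt]
\text{the number of partitions of $n$ into unequal parts},&\nu=1,&\mu^2=\frac{\pi^2}3\big(n+\frac1{24}\big);\\[3pt]
\text{the $n$th coefficient of the modular function $j$},&\nu=1,&\mu^2=16\pi^2n.
\end{array}
\]
So all three satisfy \eqref{hyp}.

\medskip
12. Again we take the logarithm of the product. Since
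\[
\log\frac{a+1}{a}=\int_0^\infty e^{-at}\,\frac{1-e^{-t}}t\,dt\qquad(a>0),
\]
summation over the factors gives, for $y>0$,
\[
\log\frac{\Phi(y+1)}{\Phi(y)}=\int_0^\infty e^{-yt}W(t)\,dt,\qquad
W(t)=\frac{1-e^{-t}}t\sum_{k\ge1}e^{-y_kt}.
\]
The function $W$ is positive. Comparing the sum with an integral for the upper bound, and keeping only the terms $k\le t^{-1/2}$ for the lower bound, we obtain
\begin{equation}\label{W}
W(t)\ll t^{-1/2}\quad(t>0),\qquad W(t)\gg t^{-1/2}\quad(0<t\le1).
\end{equation}
The letters $e^{-t}$ now form a continuum, so they cannot be removed one at a time as in \S 7. We use the positivity of $W$ instead.

Let $x$ be a large integer, put $y=x+\beta$, and let $H$ be an integer with $1\le H\le y/16$. For real functions $G$ of $t$, define
\[
\|G\|^2=\int_0^\infty G(t)^2e^{-yt}W(t)\,dt.
\]
Call $F=\sum_{h=0}^{H-1}f_hz^h$ \emph{admissible} if $F\ne0$ and every $f_h$ is $0$, $1$ or $-1$. For such $F$ put
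\[
F^*=z^x(z-1)F^2.
\]
Then $|F^*|\le2H^2$, and $r^{F^*}$ involves only $r_x,\dots,r_{x+2H-1}$. Expanding the square and using \eqref{hyp}, we get
\begin{equation}\label{square}
\log r^{F^*}=\|F(e^{-t})\|^2+O\big(H^2e^{-c\sqrt x}\big).
\end{equation}
It remains to show that this norm takes many orders of magnitude, all well above the error term.

\medskip
13. We shall twice use the following estimate. A real polynomial $G$ of degree less than $d$ satisfies
\begin{equation}\label{leg}
|G|\le16^d\Big(\int_0^1G(u)^2\,du\Big)^{1/2}.
\end{equation}
To see this, expand $G$ in the orthonormal Legendre polynomials
\[
\sqrt{2i+1}\,\sum_{j=0}^i(-1)^j\binom ij\binom{i+j}ju^j\qquad(0\le i<d).
\]
The $i$th of these has size at most $2^i\cdot2^i\cdot4^i=16^i$, and its coefficient in the expansion is at most $(\int_0^1G^2)^{1/2}$ in absolute value. Summing over $i$ gives \eqref{leg}.

\medskip
14. The function $F(e^{-t})$ is governed by the power sums
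\[
\sigma_j=\sum_hf_h\,(h/H)^j\qquad(j=0,1,2,\dots),
\]
where $0^0=1$. We show that the first few of them cannot all be very small. The device, a polynomial that peaks at the first nonzero coefficient, is due to Borwein, Erd\'elyi and K\'os.\footnote{P. Borwein, T. Erd\'elyi and G. K\'os, \emph{Littlewood-type problems on $[0,1]$}, Proc. London Math. Soc. \textbf{79} (1999), 22--46.}

Put $k=2\lceil\sqrt H\rceil$ and $D=2k$. The identity
\[
g(\sin^2\vartheta)=\Big(\frac{\sin k\vartheta}{k\sin\vartheta}\Big)^2
\]
defines a polynomial $g$ of degree $k-1$. It satisfies $g(0)=1$ and $0\le g(u)\le\min(1,1/(k^2u))$ for $0<u\le1$.

Let $F$ be admissible, let $h_0$ be the least index with $f_{h_0}\ne0$, and put $G(u)=g(u-h_0/H)^2$. Since $k^2\ge4H$,
\[
\Big|\sum_hf_hG(h/H)\Big|\ge1-\sum_{i\ge1}\Big(\frac H{k^2i}\Big)^2\ge1-\frac{\pi^2}{96}>\frac12.
\]
The degree of $G$ is less than $D$. By \eqref{leg} we have $|g^2|\le16^D$, and the shift of the variable multiplies the size by at most $2^D$. So $|G|\le32^D$. The sum on the left is a combination of $\sigma_0,\dots,\sigma_{D-1}$ with the coefficients of $G$. Therefore
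\begin{equation}\label{sigma}
\max_{j<D}|\sigma_j|\ge64^{-D}.
\end{equation}

\medskip
15. Put $R=2D$ and $\varepsilon=H/y$. Truncate the expansion of $F(e^{-t})$ in power sums to
\[
P_F(t)=\sum_{j<R}\sigma_j\frac{(-Ht)^j}{j!}.
\]
This depends linearly on $F$. We claim that there is a constant $C\ge1$ such that, for all admissible $F$,
\begin{equation}\label{two}
\|F(e^{-t})-P_F\|\le C^D\varepsilon^{2D}y^{-1/4},\qquad
\|P_F\|\ge C^{-D}\varepsilon^Dy^{-1/4}.
\end{equation}

For the first inequality, Taylor's formula gives $|F(e^{-t})-P_F(t)|\le H(Ht)^R/R!$ for $t\ge0$. Hence, by \eqref{W},
\[
\|F(e^{-t})-P_F\|^2\ll\frac{H^{2R+2}}{(R!)^2}\,\frac{\Gamma(2R+\frac12)}{y^{2R+1/2}}\le H^24^R\varepsilon^{2R}y^{-1/2}.
\]
This suffices, because $R=2D$ and $H\le2^D$.

For the second, put $\tau=R/y$. We have $\tau\le1$, since $R\le16\sqrt H\le y$. The coefficient of $u^j$ in $P_F(\tau u)$ has absolute value $|\sigma_j|\varepsilon^jR^j/j!$, which is at least $|\sigma_j|\varepsilon^j$. By \eqref{sigma}, one of these coefficients is at least $64^{-D}\varepsilon^D$ in absolute value. So \eqref{leg} gives
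\[
\int_0^1P_F(\tau u)^2\,du\ge\big(16^{-R}64^{-D}\varepsilon^D\big)^2.
\]
For $0<t\le\tau$ we have $e^{-yt}W(t)\gg e^{-R}\tau^{-1/2}$. Therefore
\[
\|P_F\|^2\gg e^{-R}\tau^{1/2}\big(16^{-R}64^{-D}\varepsilon^D\big)^2.
\]
As $\tau^{1/2}\ge y^{-1/2}$, this proves \eqref{two}.

\medskip
16. Now fix a positive $\varepsilon_0\le1/16$ so small that
\[
C^2\varepsilon\le\frac1{20}\quad\text{and}\quad16\sqrt\varepsilon\,\log\frac C\varepsilon\le\frac c2
\qquad\text{for all }0<\varepsilon\le\varepsilon_0,
\]
and assume that $H\le\varepsilon_0y$. By \eqref{two} and the first condition,
\[
\|F(e^{-t})-P_F\|\le\tfrac1{20}\|P_F\|.
\]
Since $D\le8\sqrt H=8\sqrt{\varepsilon y}$, the second condition gives
\[
\|P_F\|^2\ge y^{-1/2}e^{-c\sqrt y/2}.
\]
The error term in \eqref{square} is therefore $o(\|P_F\|^2)$ as $x\to\infty$, uniformly in $H$ and $F$. Consequently, for all large $x$ and every admissible $F$,
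\begin{equation}\label{comp}
0<\tfrac12\|P_F\|^2\le\log r^{F^*}\le2\|P_F\|^2.
\end{equation}

\medskip
17. The many orders of magnitude now come from a standard packing argument. Suppose that the nonzero distances between the points of a finite set in $R$-dimensional Euclidean space lie in at most $M$ of the intervals $[2^i,2^{i+1})$, $i\in\mathbb Z$. Then the set has at most $9^{RM}$ points.

This is clear for $M=0$. Otherwise let $[2^i,2^{i+1})$ be the highest interval that contains a distance, and choose a maximal subset whose points are at least $2^{i-1}$ apart. The open balls of radius $2^{i-2}$ about these points are disjoint and lie in a ball of radius $9\cdot2^{i-2}$, so there are at most $9^R$ of them. The open balls of radius $2^{i-1}$ about the same points cover the set. Inside each of these, all distances are less than $2^i$, so they use at most $M-1$ intervals. The assertion follows by induction.

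Apply this to the polynomials $P_F$, with the norm $\|\cdot\|$, as $F$ runs over the $2^H$ polynomials of degree less than $H$ with coefficients $0$ and $1$. The difference of two distinct such $F$ is admissible. By \eqref{two} we therefore obtain $2^H$ distinct points, in a space of dimension $R\le16\sqrt H$. Hence the numbers $\|P_F\|$, for admissible $F$, meet at least
\[
\frac{H\log2}{R\log9}\gg\sqrt H
\]
of the intervals $[2^i,2^{i+1})$.

\medskip
18. Among these intervals, keep those whose index $i$ lies in the most frequent class modulo $3$, discarding some if more than $H$ remain. Choose one admissible polynomial for each. We obtain $F_1,\dots,F_J$ with
\[
\sqrt H\ll J\le H,\qquad\|P_{F_i}\|>4\,\|P_{F_{i+1}}\|.
\]
By \eqref{comp}, the numbers $\theta_i=\log r^{F_i^*}$ are positive and satisfy $\theta_i>4\theta_{i+1}$.

Thus \S 3 applies to $r_x,\dots,r_{x+2H-1}$ and the polynomials $F_i^*$, with $b=2$, $A=2H^2$ and $V\ll\sqrt x$. Taking $K=bJAV$ in \eqref{count}, we find
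\[
J\log2\le1+O(s\log x).
\]
Since $s\ge1$ for large $x$, it follows that $s\gg\sqrt H/\log x$. Finally, given an integer $L$ with $1\le L\le x$, choose $H=\min(\lceil L/2\rceil,\lfloor\varepsilon_0y\rfloor)$. Then $H\gg L$ and $2H-1\le L$, and we reach the following conclusion.

\smallskip
\emph{Let the positive integers $r_n$ satisfy \eqref{hyp}. For all large $x$ and all $1\le L\le x$, the numbers $r_x,r_{x+1},\dots,r_{x+L}$ include $\gg\sqrt L/\log x$ multiplicatively independent ones.}
\smallskip

Take $x=L=\lfloor N/2\rfloor$, and recall that the $s$th prime is $\gg s\log s$.

\smallskip
\emph{For large $N$, the product $p(1)p(2)\cdots p(N)$ has $\gg\sqrt N/\log N$ distinct prime factors, and the largest of them is $\gg\sqrt N$. The same holds for the numbers of partitions into unequal parts, and for the coefficients of $j$.}

\medskip
19. I close with what I have not been able to prove. The result of \S 18 falls short of the bound $N$ that Erd\H{o}s asked about. Our argument tells products apart only to the precision $e^{-c\sqrt N}$ supplied by \eqref{hyp}, and I see no way to pass $\sqrt N$ with that information alone.

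The result of \S 9 is likewise far from Siegel's conjecture. A natural next step would be to show that the rational numbers
\[
\frac{\zeta(2)}{\pi^2}=\frac16,\qquad
\frac{\zeta(4)}{\pi^4}=\frac1{90},\qquad
\frac{\zeta(6)}{\pi^6}=\frac1{945},\qquad
\frac{\zeta(8)}{\pi^8}=\frac1{9450},\qquad\dots
\]
are multiplicatively independent. This would replace \eqref{rankB} by $s=N$, and \S 9 would then give at least $(\frac12+o(1))\log x/\log\log x$ irregular primes up to $x$.

\end{document}
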